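\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Bg}{\mathfrak{B}}
\newcommand{\Cg}{\mathfrak{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title[Higher order deformations of monoidal 2-categories]{Higher order deformations of monoidal 2-categories and cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

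\begin{abstract}
Elgueta classified the first order unitary deformations of a $K$-linear Gray semigroup by the second cohomology group of a certain complex. We show that, over any commutative ring $K$, this complex carries an $L_\infty$-structure whose Maurer--Cartan elements, up to gauge equivalence, classify the deformations of every order, unitary or not. In particular, all obstructions lie in the third cohomology group. With one more row, the complex also governs the deformations in which the underlying bicategory varies, and a unit object changes nothing. Every singularity of finite type occurs as a deformation space. The proof writes all the coherence axioms as one heptagon equation and uses subdivisions of five-dimensional cyclic polytopes.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to describe the deformations of all orders of a linear monoidal 2-category by means of a single cochain complex.

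A semigroupal bicategory is a bicategory with a coherently associative tensor product; it is monoidal when there is also a unit. If its 2-morphisms form modules over a commutative ring $K$, one may deform its structural 2-isomorphisms and keep everything else fixed. This is the two-dimensional analog of the theory of Davydov \cite{Da} and of Crane and Yetter \cite{CY}. Elgueta \cite{E1} associated a complex $X^\bullet_{unit}(\Cg)$ to every $K$-linear Gray semigroup $\Cg$, the semistrict form of a semigroupal bicategory. He proved that its second cohomology group classifies the first order deformations which fix the underlying 2-category and are unitary, meaning that the constraint $id_X\otimes id_Y\Rightarrow id_{X\otimes Y}$ stays trivial.

Four questions were left open in \cite[Sections 8 and 10]{E1}. The main one is whether the higher order theory follows Gerstenhaber's pattern \cite{Ge}, in which obstructions are cohomology classes produced by a Lie structure on the complex. The other three concern non-unitary deformations, deformations of the underlying bicategory, and the unit object. Elgueta later solved the obstruction problem for a single pseudofunctor \cite{E2}. One dimension lower, obstructions and units were treated by Yetter \cite{Ye}, Batanin and Davydov \cite{BD} found an $E_3$-structure on the deformation complex, and larger complexes were introduced in \cite{PS,PT}. We know of no answer to the four questions for semigroupal 2-categories.

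We answer all of them, with no hypothesis on $K$ and no finiteness or semisimplicity hypothesis on $\Cg$.
\begin{enumerate}
\item The complex $X^\bullet_{unit}(\Cg)$ has an $L_\infty$-structure given by universal formulas with integer coefficients. Its Maurer--Cartan elements modulo gauge equivalence classify the deformations of any order that fix the 2-category, unitary or not. The obstructions lie in $H^3$ (Theorems \ref{linf} and \ref{main}).
\item The same holds for deformations in which the bicategory structure varies, once the row deleted from the double complex in \cite{E1} is restored. This confirms a suggestion made there.
\item For monoidal bicategories, forgetting the unit is a bijection on equivalence classes of deformations (Theorem \ref{unit}).
\item The obstructions are subject to no further general restriction. For any polynomials $p_j$ without constant term, $K[[t_1,\dots,t_r]]/(p_1,\dots,p_s)$ is the universal deformation ring, in the sense of (1), of a finite Gray semigroup (Theorem \ref{murphy}).
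\end{enumerate}

A cochain is a function on rectangular arrays of 1-morphisms. If the horizontal and vertical lines of an array are listed in one sequence, the five coherence axioms become the components of one equation,
\begin{equation}\label{hept}
g_{\wh6}\,g_{\wh4}\,g_{\wh2}\,g_{\wh0}=g_{\wh1}\,g_{\wh3}\,g_{\wh5}.
\end{equation}
It has the shape of the heptagon equation of \cite{DM}, and its sides are the two triangulations of a five-dimensional cyclic polytope with seven vertices. Cyclic polytopes with more vertices then provide the whole $L_\infty$-structure.

Several ingredients come from elsewhere. The relation between cyclic polytopes and higher cocycle conditions goes back to Kapranov and Voevodsky \cite{KV}. The commutation property that we prove for cochains is a form of the $n$-commutativity of \cite{BD}, with $n=4$. The idea of building $L_\infty$-algebras from polyhedral subdivisions is due to Kapranov, Kontsevich and Soibelman \cite{KKS}. They use regular subdivisions, which depend on the positions of the points. We need formulas depending only on their order, so we use all subdivisions and rely on a theorem of Rambau and Santos \cite{RS}.

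The paper is organized as follows. Section 2 defines the deformations and reduces them to unitary deformations of Gray semigroups. Section 3 introduces the cochain algebras and derives (\ref{hept}). Section 4 contains the geometry, and Section 5 the $L_\infty$-structure. The main theorem is proved in Section 6. Units are treated in Section 7 and examples in Section 8.

\section{Deformations of semigroupal bicategories}

\subsection{}
We follow \cite{GPS} for definitions and \cite{E1} for notation and for the names of the axioms. All bicategories are small. \emph{Linear} means that the 2-morphisms form $K$-modules, and that both compositions and the tensor product are bilinear on them.

The \emph{structural 2-isomorphisms} of a semigroupal bicategory are the constraints $\alpha,\lambda,\rho$ of the bicategory, the constraints $\wh\otimes,\otimes_0$ of the tensor product, the constraint $\wh a$ of the associator, and the pentagonator $\pi$. The remaining data, including the 1-morphisms $a_{X,Y,Z}$, are its \emph{underlying data}. In the same way, a semigroupal pseudofunctor $\Phi=(\F,\psi,\omega)$ has structural 2-isomorphisms $\wh\F,\F_0,\wh\psi,\omega$. Its underlying data are its action on objects and hom-categories and the equivalences $\psi_{X,Y}$.

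A \emph{base algebra} is a commutative $K$-algebra $R=K\oplus\mm$, where the ideal $\mm$ has a finite basis $e_1,\dots,e_r$ with $e_i\mm\subset\sum_{j>i}Ke_j$. The algebras $K[h]/(h^{n+1})$ are examples. Over a field, the base algebras are exactly the local Artin algebras with residue field $K$.

\begin{defn}
Let $\Bg$ be a linear semigroupal bicategory. A \emph{deformation} of $\Bg$ over $R$ is an $R$-linear semigroupal bicategory whose underlying data are the $R$-linear extensions of those of $\Bg$, and whose structural 2-isomorphisms reduce to those of $\Bg$ modulo $\mm$. A \emph{lifting} of a linear semigroupal pseudofunctor to given deformations of its source and target is defined in the same way. Two deformations are \emph{equivalent} if the identity has a lifting between them.

Deformations and liftings are \emph{restricted} if $\alpha,\lambda,\rho$, respectively $\wh\F,\F_0$, are undeformed. We write $\Def_\Bg(R)$ for the set of equivalence classes, and $\Def^{res}_\Bg(R)$ for its restricted version.
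\end{defn}

The deformations and equivalences of \cite[Section 5]{E1} are the restricted ones.

\subsection{}
We use transport of structure (see \cite{GPS}, \cite{Gu1} and \cite[Chapter 7]{Gu2}) in the following standard forms. They hold with or without units, and a unit can itself be transported along a semigroupal biequivalence.
\begin{itemize}
\item[(T1)] Suppose given the underlying data of $\Bg$ and all the data of a semigroupal biequivalence $\Phi$ from $\Bg$ to a semigroupal bicategory, with $\wh\F$ and $\wh\psi$ natural. Then the axioms for $\Phi$ can be solved uniquely for $\alpha,\lambda,\rho,\wh\otimes,\otimes_0,\wh a,\pi$, in this order, and these make $\Bg$ a semigroupal bicategory.
\item[(T2)] The structural 2-isomorphisms of a semigroupal pseudofunctor can likewise be transported uniquely along the data of a semigroupal pseudonatural equivalence.
\item[(T3)] Any quasi-inverse of the pseudofunctor underlying a semigroupal biequivalence extends to a semigroupal quasi-inverse.
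\end{itemize}
By (T2), if $\Phi$ has a lifting between two deformations, so does every semigroupal pseudofunctor equivalent to $\Phi$. Thus equivalence of deformations is transitive. It is symmetric by (T3), applied to $\F^{-1}$.

\begin{prop}\label{inv}
A linear semigroupal biequivalence $\Phi:\Bg\to\Cg$ induces bijections $\Def_\Cg(R)\cong\Def_\Bg(R)$, natural in $R$. The same holds for restricted deformations and for monoidal bicategories.
\end{prop}

\begin{proof}
Let $\Psi$ be a quasi-inverse and $\Cg'$ a deformation of $\Cg$. Applying (T1) to the $R$-linear extension of all the data of $\Phi$ gives a deformation $\Phi^*\Cg'$ of $\Bg$ and a lifting $\Phi^*\Cg'\to\Cg'$. The composite $\Psi^*\Phi^*\Cg'\to\Cg'$ lifts $\Phi\Psi$, so its source and target are equivalent. If $\Cg'$ is equivalent to $\Cg''$, the composite
\[
\Phi^*\Cg'\to\Cg'\to\Psi^*\Phi^*\Cg''\to\Phi^*\Cg''
\]
lifts a pseudofunctor equivalent to the identity. So $\Phi^*$ preserves equivalence. By symmetry, $\Phi^*$ and $\Psi^*$ induce inverse bijections. Each step preserves restrictedness.
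\end{proof}

By the coherence theorem (\cite{GPS}; see also \cite[Section 4]{E1}), every semigroupal or monoidal bicategory is biequivalent to a Gray semigroup or Gray monoid, to which a linear structure carries over. So from now on $\Cg$ is a linear Gray semigroup. We only use that $\Cg$ is a 2-category, that $\otimes_0$, $a$ and $\pi$ are identities, and hence that all $n$-fold iterates of $\otimes$ are the same pseudofunctor $\otimes(n):\Cg^n\to\Cg$.

\subsection{}
Call a deformation of $\Cg$ \emph{unitary} if $\lambda,\rho,\otimes_0$ are identities, and an equivalence \emph{unitary} if $\F_0$ is the identity.

\begin{prop}\label{unitary}
Every deformation of $\Cg$ is equivalent to a unitary one, and equivalent unitary deformations are related by a unitary equivalence. The same holds in the restricted case.
\end{prop}

\begin{proof}
Given a deformation, apply (T1) to the identity underlying data, with $\F_0,\wh\psi,\omega$ identities and
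\[
\wh\F(g,f)=\rho_g\circ\lambda_{id}^{-1}\circ\lambda_f .
\]
Since $\lambda_{id}=\rho_{id}$, we have $\wh\F(id,f)=\lambda_f$ and $\wh\F(g,id)=\rho_g$. The triangular axioms for $\F$ show that the new $\lambda$ and $\rho$ are identities. In the restricted case this step does nothing.

Next apply (T1) with $\wh\F,\F_0,\omega$ identities and $\wh\psi(f,g)=1_{f\otimes g}\circ\otimes_0(X,Y)^{-1}$, where $(X,Y)$ is the source of $(f,g)$. By (A$\wh\psi$3), the new $\otimes_0$ is the identity.

Finally, given an equivalence between unitary deformations, apply (T2) to the transformation with identity components and constraint $1_f\circ\F_0(X)^{-1}$ at $f:X\to Y$. The new $\F_0$ is the identity.
\end{proof}

\section{The cochain algebras of a Gray semigroup}

\subsection{}
For $m\ge0$ and $n\ge1$, an \emph{$(m,n)$-array} $f$ is a chain
\[
X_0\xleftarrow{f_1}X_1\longleftarrow\cdots\xleftarrow{f_m}X_m
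\]
in $\Cg^n$. We draw it as a grid with $m+1$ horizontal and $n+1$ vertical lines, with the components of $f_i$ as the entries of row $i$. Its \emph{value} is $|f|=\otimes(n)(f_1\circ\dots\circ f_m)$, an identity if $m=0$. An \emph{expression} of $f$ is obtained by cutting the grid recursively along its lines, and reading horizontal cuts as $\circ$ and vertical cuts as $\otimes$. Strips with no rows are allowed and stand for identities.

Each expression $e$ has a 2-isomorphism $c_e:e\Rightarrow|f|$, defined by
\[
c_{e\otimes e'}=c_e\otimes c_{e'},\qquad c_{e\circ e'}=\wh{\otimes(n)}\cdot(c_e\circ c_{e'}).
\]
We call the 2-isomorphisms $c_{e'}^{-1}\cdot c_e$ \emph{canonical}; they give the padding operators of \cite{E1}. They are closed under both compositions and under $\otimes$. Rebracketings and insertions of identities are canonical because $\otimes(n)$ is a unitary pseudofunctor.

If $f$ is divided into blocks and an expression is chosen for each block, then the canonical 2-isomorphisms of the array of blocks are canonical for $f$. It suffices to check this for one instance of $\wh{\otimes(k)}$. By naturality we may replace the blocks by their values, and then the claim is the equality $\otimes(n)=\otimes(k)\circ(\otimes(n_1)\times\dots\times\otimes(n_k))$. We therefore identify all expressions of an array.

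\subsection{}
Let $C^{m,n}$ be the algebra of families $\phi(f)\in\End(|f|)$, indexed by the $(m,n)$-arrays and natural in each entry. The product is vertical composition. Put $N=m+n+2$, and number the lines of the grid by $V_N=\{0,\dots,N-1\}$, \emph{first the horizontal lines and then the vertical ones}.

A subset $A\subset V_N$ with $m'+1\ge1$ horizontal and $n'+1\ge2$ vertical lines is a \emph{subgrid}. Its \emph{hull} is the rectangle bounded by its extreme lines. The values of its blocks form an $(m',n')$-array. For $\phi\in C^{m',n'}$, define $\phi_A\in C^{m,n}$ by applying $\phi$ to this array and then composing and tensoring with identities outside the hull. By the preceding paragraph and naturality, $\phi\mapsto\phi_A$ is a well defined algebra homomorphism, and these homomorphisms are transitive for nested subgrids.

Put $E_N=\prod_{m+n+2=N}C^{m,n}$. For $A\subset V_N$ and $x\in E_{|A|}$, define $x_A\in E_N$ as follows. Its $(m,n)$-component is $(x^{m',n'})_A$ if $A$ is a subgrid of type $(m',n')$ of the $(m,n)$-grid, and zero if $A$ is not a subgrid. The maps $x\mapsto x_A$ are multiplicative and transitive. For an element written as $g=1+x$, we put $g_A=1+x_A$. With $\wh k=V_N\setminus\{k\}$, the formula
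\[
\delta x=\sum_{k=0}^{N-1}(-1)^kx_{\wh k},\qquad x\in E_{N-1},
\]
defines a differential. It equals $\delta_h+(-1)^{m+1}\delta_v$ on $C^{m,n}$. Here $\delta_h=\sum(-1)^id_i$ and $\delta_v=\sum(-1)^jd'_j$, where $d_i$ omits the $i$-th horizontal line and $d'_j$ the $j$-th vertical line, counting from $0$.

\begin{defn}
A cochain is \emph{special} if it vanishes on every array having a row of identities. For $q\ge1$, let $\X^q\subset E_{q+4}$ consist of the special elements, and let $\X^q_{res}\subset\X^q$ consist of those whose component with $n=1$ is zero.
\end{defn}

Both are complexes under $\delta$. In the notation of \cite{E1}, $C^{m,n}$ is $X^{m-1,n-1}(\Cg)$ for $m\ge1$, and $C^{0,n}$ is $\widetilde X^{n-1}_{pent}(\Cg)$; the map $\varphi$ there is $-\delta_h$. So $\X^\bullet_{res}$ is Elgueta's complex $X^\bullet_{unit}(\Cg)$, up to the sign convention for a total complex, and $\X^\bullet$ is obtained by restoring the deleted row.

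\subsection{}
Call $A,B\subset V_N$ \emph{unlinked} if $|A\cap B|\le4$ and no strictly increasing sequence of six numbers lies alternately in $A$ and $B$.

\begin{lem}\label{comm}
If $A$ and $B$ are unlinked, then $x_Ay_B=y_Bx_A$ for all $x\in E_{|A|}$ and $y\in E_{|B|}$.
\end{lem}

\begin{proof}
Fix a component, in which we may assume that $A$ and $B$ are subgrids. We say that a pattern such as $ABA$ occurs in a direction if some strictly increasing sequence of lines of that direction follows it.

If $AB$ or $BA$ fails to occur in some direction, the hulls lie on opposite sides of a line of the grid. Then $x_A$ and $y_B$ act on different factors of an expression $e\circ e'$ or $e\otimes e'$, so they commute. Assume therefore that $AB$ and $BA$ occur in both directions.

If $BAB$ occurs in neither direction, the hull of $B$ lies in one closed block of $A$. Then $y_B$ is induced by an endomorphism of one entry of the array to which $x$ is applied, and the two commute by naturality of $x$. The case where $ABA$ does not occur is symmetric.

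Suppose finally that both $ABA$ and $BAB$ occur. They cannot occur in different directions, since together they would give six alternating terms. So both occur in one direction, and the other direction has no alternating triple. The first direction has no alternating quadruple, since it could be extended by a pair. Now, if two alternating sequences $s,t$ of length $k$ have opposite patterns and $s_r<t_r$, then $s_1,\dots,s_r,t_r,\dots,t_k$ is alternating of length $k+1$. Hence the two triples coincide, and so do the two pairs in the other direction. This gives $|A\cap B|\ge5$, a contradiction.
\end{proof}

\subsection{}
Let $\MC(R)$ be the set of $x\in\X^2\otimes\mm$ such that $g=1+x$ satisfies (\ref{hept}) in $E_7\otimes R$. The \emph{gauge group} $G(R)=1+\X^1\otimes\mm$ acts on $1+\X^2\otimes\mm$ by
\begin{equation}\label{gauge}
v\ast g=v_{\wh1}v_{\wh3}v_{\wh5}\;g\;(v_{\wh4}v_{\wh2}v_{\wh0})^{-1}.
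\end{equation}
This is an action because $\wh j,\wh k\subset V_6$ are unlinked when $j\ne k$ have the same parity.

\begin{prop}\label{dict}
The unitary deformations of $\Cg$ over $R$ are in bijection with $\MC(R)$. The unitary equivalences from $g$ to $g'$ are in bijection with the $v\in G(R)$ such that $g=v\ast g'$. The restricted deformations and equivalences correspond to $\X_{res}$.
\end{prop}

\begin{proof}
Write the deformed tensor constraint as $\chi\cdot\wh\otimes$, and put $\beta=\wh a^{-1}$. The naturality axioms say that $g=(\alpha,\chi,\beta,\pi)$ lies in $1+E_6\otimes\mm$, with components of types $(3,1)$, $(2,2)$, $(1,3)$ and $(0,4)$. The triangle axiom with its two standard consequences, (A$\wh\otimes$3) and (A$\wh a$3) say exactly that $g-1$ is special. The components of (\ref{hept}) are
\begin{align*}
(4,1):&& d_4\alpha\;d_2\alpha\;d_0\alpha&=d_1\alpha\;d_3\alpha,\\
(3,2):&& d'_2\alpha\;d'_0\alpha\;d_2\chi\;d_0\chi&=d_1\chi\;d_3\chi\;d'_1\alpha,\\
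(2,3):&& d'_3\chi\;d'_1\chi\;d_2\beta\;d_0\beta&=d_1\beta\;d'_0\chi\;d'_2\chi,\\
(1,4):&& d'_4\beta\;d'_2\beta\;d'_0\beta\;d_0\pi&=d_1\pi\;d'_1\beta\;d'_3\beta,\\
(0,5):&& d'_5\pi\;d'_3\pi\;d'_1\pi&=d'_0\pi\;d'_2\pi\;d'_4\pi.
\end{align*}
The first is the pentagon axiom for $\alpha$, and the second is the hexagonal axiom for $\otimes$.

Since the $a_{X,Y,Z}$ are identities, every constraint in the other three axioms that is evaluated on one of them has a row of identities, and drops out. So (A$\pi$2) becomes the last equation, while (A$\wh a$2) and (A$\pi$1) become
\begin{align*}
d_1\wh a\;d'_3\chi\;d'_1\chi&=d'_0\chi\;d'_2\chi\;d_2\wh a\;d_0\wh a,\\
d'_3\wh a\;d'_1\wh a\;d_0\pi&=d_1\pi\;d'_0\wh a\;d'_2\wh a\;d'_4\wh a .
\end{align*}
These are the third and fourth equations, because $d_0\beta$ commutes with $d_2\beta$, and $d_0\pi,d_1\pi$ are central, by the interchange law.

For an equivalence, put $v=(\kappa,\theta,\omega)=(\wh\F,\wh\psi^{-1},\omega)$. Naturality, the triangular axioms and (A$\wh\psi$3) say that $v\in G(R)$. The components of $g=v\ast g'$ are
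\begin{align*}
\alpha\;d_2\kappa\;d_0\kappa&=d_1\kappa\;d_3\kappa\;\alpha',\\
\chi\;d'_1\kappa\;d_2\theta\;d_0\theta&=d_1\theta\;d'_0\kappa\;d'_2\kappa\;\chi',\\
\beta\;d'_2\theta\;d'_0\theta\;d_0\omega&=d_1\omega\;d'_1\theta\;d'_3\theta\;\beta',\\
\pi\;d'_3\omega\;d'_1\omega&=d'_0\omega\;d'_2\omega\;d'_4\omega\;\pi'.
\end{align*}
After the same simplifications, these are the hexagonal axiom for $\F$, (A$\wh\psi$2), (A$\omega$1) and (A$\omega$2). Being restricted means that $\alpha=1$, respectively $\kappa=1$.
\end{proof}

\section{Subdivisions of cyclic polytopes}

\subsection{}
For a finite set $V\subset\mathbb R$, let $P(V)$ be the convex hull of the points $(t,t^2,\dots,t^5)$, $t\in V$. If $|V|\ge6$, a \emph{subdivision} of $V$ is a set $S$ of subsets $A\subset V$ with $|A|\ge6$, called cells, such that the $P(A)$ cover $P(V)$ and have disjoint interiors.

No six of the points lie on a hyperplane. So each facet of a cell is a simplex, and it either lies on the boundary or is a facet of exactly one other cell. Passing from cell to cell around a point, one sees that any two cells meet in a common face. Thus these are the usual polyhedral subdivisions, and they depend only on the order of $V$ \cite{DRS,RS}.

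Let $\Sub(V)$ be the poset of subdivisions under refinement, and $\Sub^\circ(V)$ the complement of its maximum $\{V\}$. The refinements of $S$ form the poset $\prod_{A\in S}\Sub(A)$. If $|V|\ge7$ and $k\in V$, exactly one subdivision $S_k$ has $V\setminus\{k\}$ as a cell. Its other cells are the simplices joining $k$ to the facets visible from $k$, and it is maximal in $\Sub^\circ(V)$.

We use two known results, for $|V|=N\ge7$.
\begin{itemize}
\item The order complex of $\Sub^\circ(V)$ is homotopy equivalent to a sphere of dimension $N-7$ (Rambau and Santos \cite{RS}).
\item The regular subdivisions, those induced by a height function on $V$, form the face poset of a polytope of dimension $N-6$, the secondary polytope \cite[Chapter 7]{GKZ}.
\end{itemize}

\subsection{}
Regard the last coordinate of $\mathbb R^5$ as vertical. No facet of a cell is vertical, so each is an upper or a lower facet. Two subsets of $V$ with at least five elements \emph{overlap} if the projections of their polytopes to $\mathbb R^4$ have a common interior point. Of two overlapping cells of a subdivision, one lies below the other. An ordering of the cells is \emph{admissible} if the lower one always comes first.

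Part (ii) of the next lemma is the known stacking property of cyclic polytopes \cite{Ra,RS}; we include a proof.

\begin{lem}\label{stack}
(i) Subsets that do not overlap are unlinked.

(ii) Every subdivision has an admissible ordering.
\end{lem}

\begin{proof}
(i) A separating hyperplane in $\mathbb R^4$ gives a nonzero polynomial of degree at most $4$ which is $\ge0$ on one subset and $\le0$ on the other. It has at most four zeros. Its fifth divided differences vanish, so it cannot weakly alternate in sign at six points.

(ii) For $A\ne B$, let $t$ be the largest element of their symmetric difference. Put $A<B$ if $B$ has an odd number of elements $\ge t$. This is the lexicographic order on the parities of $|A\cap[s,\infty)|$, with $s$ decreasing, so it is a total order.

Suppose the cells $A$ and $B$ share a facet $F$, with $A$ below it. The polynomial $\prod_{f\in F}(s-f)$ is negative on $A\setminus F$ and positive on $B\setminus F$. Let $k$ be the number of elements of $F$ greater than $t$. If $k$ is even, then $t\in B$, and $B$ has $k+1$ elements $\ge t$. If $k$ is odd, then $t\in A$, and $B$ has $k$ such elements. In both cases $A<B$. For arbitrary overlapping cells, follow a generic vertical line from one to the other.
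\end{proof}

\subsection{}
Let $\mathcal P$ be the free graded-commutative ring on generators $\xi_A$ of degree $|A|-6$, for the finite sets $A\subset\mathbb N$ with $|A|\ge6$; odd generators have square zero. For a subdivision $S$ put $\xi_S=\prod_{A\in S}\xi_A$, in the order just constructed. Let $D(V)$ be the span of the $\xi_S$ for $S\in\Sub(V)$, which are linearly independent.

Let $\varepsilon:\mathcal P\to\Z$ be the homomorphism sending $\xi_A$ to $1$ if $|A|=6$, and to $0$ otherwise. For $z\in\mathcal P$, let $\lin(z)$ be its linear part in the variables $[A]=\xi_A-\varepsilon(\xi_A)$. A nondecreasing map $\sigma:\mathbb N\to\mathbb N$ acts on $\mathcal P$ by sending $\xi_A$ to $\xi_{\sigma A}$ if it is injective on $A$, and to $\varepsilon(\xi_A)$ otherwise. This action is compatible with composition. Let $\sigma_i$ be the surjection identifying $i$ and $i+1$.

\begin{lem}\label{slide}
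Let $N\ge7$, $0\le i\le N-2$ and $S\in\Sub(V_N)$. If $\sigma_i\xi_S\ne0$, then the images of the cells not containing $\{i,i+1\}$ are distinct and form a subdivision of $V_{N-1}$. An admissible ordering of $S$ induces an admissible ordering of it. In particular, $\sigma_iD(V_N)\subset D(V_{N-1})$.
\end{lem}

\begin{proof}
By hypothesis the cells containing $\{i,i+1\}$ are simplices. Slide the point $i+1$ towards $i$ along the curve. The volumes of those simplices tend to zero. The limits of the other cells therefore cover the limit polytope, and their interiors remain disjoint. If two of the limits overlap, the cells overlap in the same vertical order shortly before the limit.
\end{proof}

\begin{prop}\label{univ}
There are elements $z_N\in D(V_N)$ of degree $N-7$, for $N\ge6$, with
\[
z_6=0,\qquad z_7=\xi_{\wh6}\xi_{\wh4}\xi_{\wh2}\xi_{\wh0}-\xi_{\wh1}\xi_{\wh3}\xi_{\wh5},
\]
which have the following properties. Let $\partial$ be the odd derivation of $\mathcal P$ sending $\xi_A$ to the copy of $z_{|A|}$ on $A$. Then $\partial^2=0$, and for $N\ge7$
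\begin{equation}\label{props}
\lin(z_N)=\sum_{k=0}^{N-1}(-1)^k[\wh k],\qquad\sigma_iz_N=0\quad(0\le i\le N-2).
\end{equation}
\end{prop}

\begin{proof}
We construct $z_N$ by induction, proving at the same time:
\begin{itemize}
\item[(a)] $\varepsilon:D(V_N)\to\Z$ is a quasi-isomorphism;
\item[(b)] the boundary of the secondary polytope represents a generator of the group $\widetilde H_{N-7}(\Sub^\circ(V_N))$.
\end{itemize}
Statement (a) is trivial for $N=6$. For $N=7$ the only proper subdivisions are the two triangulations appearing in $z_7$, and both are regular. The map $\sigma_i$ sends both to $\xi_{V_6}$. So everything holds for $N=7$. Let $N\ge8$.

\emph{Step 1: choice of a cycle.} For a downward closed $U\subset\Sub^\circ(V_N)$, let $D_U$ be the span of the $\xi_S$ with $S\in U$. Write $D^\circ$ when $U$ is the whole poset, and $D_{\le S}$ when $U$ consists of the refinements of $S$. These are complexes by induction. Moreover $D_{\le S}\cong\bigotimes_{A\in S}D(A)$ is a free resolution of $\Z$, by (a).

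Consider the double complex
\[
\bigoplus_{T_0<\dots<T_p\text{ in }U}D_{\le T_0}.
\]
It maps quasi-isomorphically, by $\varepsilon$, to the chains of the order complex of $U$. It also maps quasi-isomorphically to $D_U$, since the chains accompanying a fixed $\xi_S$ form a cone with apex $S$. Hence $H_*(D_U)\cong H_*(U)$, naturally in $U$ and for pairs. By the theorem of Rambau and Santos, $D^\circ$ has homology $\Z$ in degrees $0$ and $N-7$, and none elsewhere. Choose a cycle $z$ generating $H_{N-7}(D^\circ)$.

\emph{Step 2: normalization.} By induction, each $\sigma_i$ commutes with $\partial$ on $D^\circ$. Suppose that $\sigma_jz=0$ for all $j<i$. By Lemma \ref{slide}, $\sigma_iz$ is a cycle of positive degree in $D(V_{N-1})$, so $\sigma_iz=\partial y$ by (a). Let $\iota$ be the increasing injection omitting $i+1$, and write $\xi_{S_{i+1}}=p\,\xi_{\wh{i+1}}$. Then $p$ has degree zero, and $\sigma_ip=1$ by Lemma \ref{slide}. Replace $z$ by the homologous cycle
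\[
z-\partial(p\,\iota y)=z-p\,\iota\sigma_iz\in D^\circ .
\]
It is killed by $\sigma_i$, since $\sigma_i\iota$ is the identity. It is still killed by $\sigma_j$ for $j<i$, since $\sigma_j\iota\sigma_i$ factors through $\sigma_j$. Proceeding for $i=0,\dots,N-2$, we obtain $\sigma_iz=0$ for all $i$.

\emph{Step 3: the linear part.} A monomial of degree $N-7$ has a nonzero linear part only if it has a single non-simplicial cell, necessarily with $N-1$ elements. Hence $\lin(z)=\sum c_k[\wh k]$, where $c_k$ is the coefficient of $\xi_{S_k}$ in $z$. Taking linear parts in $\partial z=0$ and using the induction hypothesis, we see that $\sum c_k[\wh k]$ is a simplicial cycle in the simplex on $V_N$. So $c_k=(-1)^kc_0$.

Put $U=\Sub^\circ(V_N)\setminus\{S_{N-1}\}$, so that $D^\circ/D_U=\Z\xi_{S_{N-1}}$. Up to sign, $c_{N-1}$ is the degree of the map of infinite cyclic groups
\[
H_{N-7}(\Sub^\circ(V_N))\longrightarrow H_{N-7}(\Sub^\circ(V_N),U)\cong\widetilde H_{N-8}(\Sub^\circ(V_{N-1})),
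\]
the last poset being the link of $S_{N-1}$. A refinement of $S_{N-1}$ is regular if and only if its restriction to $V_{N-1}$ is regular: restrict the heights, or give the last point a very large height. So $S_{N-1}$ is a facet of the secondary polytope of $V_N$, with the face poset of the secondary polytope of $V_{N-1}$. The map therefore sends the boundary class of the first polytope to that of the second, up to sign. The latter is a generator by (b). This proves (b) for $N$, and shows that $c_{N-1}=\pm1$.

Let $z_N=\pm z$, with the sign for which $c_0=1$. Then (\ref{props}) holds and $\partial z_N=0$. The complex $D(V_N)$ is obtained from $D^\circ$ by adding one generator which kills $H_{N-7}$, so (a) holds as well.
\end{proof}

\section{The $L_\infty$-structure of the deformation complex}

\subsection{}
We describe $L_\infty$-structures as odd vector fields of square zero, so that no denominators appear. Let $\Lambda$ be a $\Z$-graded commutative $K$-algebra in which odd elements have square zero. A \emph{$\Lambda$-point} of $\X$ is a family
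\[
x=(x_N)_{N\ge5},\qquad x_N\in\Lambda_{N-6}\otimes\X^{N-4}.
\]

\begin{defn}
An \emph{integral $L_\infty$-structure} on $\X$ is a family of expressions $Q(x)_N\in\Lambda_{N-7}\otimes\X^{N-4}$, each a finite sum of $K$-multilinear maps applied to components of $x$. We require that $Q$ have no constant term, that its linear part be $\delta$, and that
\begin{equation}\label{QQ}
Q(x+\tau Q(x))=Q(x),
\end{equation}
where $\tau$ is an additional variable of degree $1$.
\end{defn}

Let $\ell_k(v_1,\dots,v_k)$ be the coefficient of $\lambda_1\cdots\lambda_k$ in $Q(\sum\lambda_iv_i)$, for variables $\lambda_i$ of the appropriate degrees. These operations are graded symmetric of degree $1$ on $\X[2]$. The coefficient of $\tau\lambda_1\cdots\lambda_k$ in (\ref{QQ}) is the $k$-th generalized Jacobi identity. So $\X[1]$ is an $L_\infty$-algebra in the usual sense, and $Q(x)=\sum\ell_k(x,\dots,x)/k!$ for $x$ of degree zero when $K\supset\mathbb Q$. Over any $K$, the \emph{Maurer--Cartan equation} for $x\in\X^2\otimes\mm$ is $Q(x)=0$.

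\subsection{}
Given a $\Lambda$-point $x$ and $A\subset V_N$, write $x_A$ for $(x_{|A|})_A\in\Lambda\otimes E_N$. For $|A|\ge6$ put
\[
g_A=\varepsilon(\xi_A)+x_A,\qquad l_A=\sum_{F\text{ lower}}x_F,\qquad u_A=\sum_{F\text{ upper}}x_F,
\]
the sums being over the facets of $P(A)$. Define $\ev:D(V_N)\to\Lambda\otimes E_N$ by
\[
\ev(\xi_{A_1}\cdots\xi_{A_r})=g_{A_1}\cdots g_{A_r}
\]
for any admissibly ordered subdivision $A_1,\dots,A_r$. This is well defined. Indeed, two admissible orderings differ by exchanges of adjacent cells that do not overlap, and the corresponding factors commute in the graded sense by Lemmas \ref{comm} and \ref{stack}.

\begin{thm}\label{linf}
The formulas $Q(x)_5=-x_5^2$ and
\[
Q(x)_N=\ev(z_N)-l_{V_N}\,g_{V_N}+(-1)^Ng_{V_N}\,u_{V_N}\qquad(N\ge6)
\]
define an integral $L_\infty$-structure on $\X$, which restricts to $\X_{res}$. Its Maurer--Cartan equation is (\ref{hept}).
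\end{thm}

\begin{proof}
There is no constant term, since $\varepsilon(z_N)=0$. For $N\ge7$ the linear part is $\delta$ by (\ref{props}). For $N=6$ the upper facets are the $\wh k$ with $k$ even, so the linear part is $u_{V_6}-l_{V_6}=\delta x_5$. If $x$ has only the component $x_6$, then $Q(x)$ has only the component $\ev(z_7)$. This gives the last assertion.

Next we prove (\ref{QQ}). The rule $p(x+\tau Q(x))=p(x)+\tau(Qp)(x)$ makes $Q$ an odd derivation on polynomial expressions in the $x_A$, and we must show that $Q^2=0$. Write $Q=Q'+Q''$, where for $|F|=5$ and $|A|\ge6$
\begin{align*}
Q'x_F&=0,& Q'g_A&=\ev(\partial\xi_A),\\
Q''x_F&=-x_F^2,& Q''g_A&=-l_Ag_A+(-1)^{|A|}g_Au_A.
\end{align*}

In an admissible ordering, replacing one cell by an admissibly ordered subdivision of it gives an admissible ordering. Hence $Q'\ev=\ev\partial$, and $Q'^2=0$.

Distinct lower facets of $P(A)$ do not overlap, so the corresponding $x_F$ anticommute. Thus $Q''l_A=-l_A^2$, and likewise $Q''u_A=-u_A^2$. Dropping the subscript and putting $s=(-1)^{|A|}$, we get
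\[
Q''^2g=l^2g+l(-lg+sgu)+s(-lg+sgu)u-gu^2=0 .
\]
Also $Q''^2x_F=x_F^3-x_F^3=0$.

For the mixed terms, we claim that for $S\in\Sub(V)$
\begin{equation}\label{tel}
Q''\ev(\xi_S)=-l_V\ev(\xi_S)+(-1)^{\deg\xi_S}\ev(\xi_S)\,u_V .
\end{equation}
The left side has one term for each facet of each cell. Let $F$ be an interior facet, with the cell $A$ below it and the cell $B$ above it. Any other cell overlapping $F$ lies below $A$ or above $B$. So the cells between $A$ and $B$ in the ordering do not overlap $F$, and $x_F$ commutes with their factors in the graded sense. The term with $x_F$ just after $g_A$ therefore cancels the term with $x_F$ just before $g_B$. In the same way, the $x_F$ of a lower boundary facet moves to the far left, and that of an upper boundary facet to the far right. This proves (\ref{tel}).

Since $\partial\xi_A$ has degree $|A|-7$, it follows that $Q''Q'g=-l\,Q'g-s(Q'g)u$. On the other hand, $Q'Q''g=l\,Q'g+s(Q'g)u$. Both composites vanish on $x_F$. Hence $Q^2=0$.

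It remains to see that $Q(x)$ is special when $x$ is. Evaluate it on an array with a row of identities between the lines $i$ and $i+1$. There $x_A$ vanishes if $A\supset\{i,i+1\}$. Otherwise it equals $x_{\sigma_iA}$ evaluated on the array with that row deleted. For $N\ge7$, Lemma \ref{slide} shows that $\ev(z_N)$ becomes $\ev(\sigma_iz_N)=0$, and $g_{V_N}$ becomes $0$. For $N=6$, $g_{V_6}$ becomes $1$, and what is left is the value of $\delta x_5$, which is zero. The case $N=5$ is clear.

Finally, the components of $Q(x)$ with $n=1$ depend only on the components of $x$ with $n=1$. So $Q$ restricts to $\X_{res}$.
\end{proof}

The infinitesimal form of the action (\ref{gauge}) is $-Q''$, so it is the gauge action of this structure. The cancellation that proves (\ref{tel}) also works multiplicatively. It shows that replacing $g$ by $v\ast g$ replaces $\ev(z_7)$ by
\begin{equation}\label{equiv}
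\Big(\prod_{F\text{ lower}}v_F\Big)\,\ev(z_7)\,\Big(\prod_{F\text{ upper}}v_F\Big)^{-1},
\end{equation}
where $F$ runs over the facets of $P(V_7)$. In particular, $G(R)$ acts on $\MC(R)$.

\section{Cohomology theory for the deformations of arbitrary order}

\subsection{}
A \emph{small extension} is a surjection $R'\to R$ of base algebras, compatible with the augmentations, whose kernel $\jj$ satisfies $\jj\mm'=0$. The kernel is a direct summand of $\mm'$, hence a projective $K$-module.

\begin{thm}\label{main}
Let $K$ be any commutative ring, $\Bg$ a linear semigroupal bicategory, and $\X$ the complex of any linear Gray semigroup biequivalent to $\Bg$, with the $L_\infty$-structure of Theorem \ref{linf}.
\begin{enumerate}
\item[(i)] There is a bijection $\Def_\Bg(R)\cong\MC(R)/G(R)$, natural in the base algebra $R$.
\item[(ii)] Given a small extension $R'\to R$ with kernel $\jj$, each element of $\Def_\Bg(R)$ has an obstruction class in $H^3(\X)\otimes\jj$. It vanishes if and only if the deformation extends to $R'$.
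\item[(iii)] If $x\in\MC(R)$ extends to $R'$, then its extensions, modulo the gauge transformations that are trivial over $R$, form a torsor under $H^2(\X)\otimes\jj$.
\end{enumerate}
The same statements hold for $\Def^{res}_\Bg$, with Elgueta's complex $\X_{res}$ in place of $\X$.
\end{thm}

\begin{proof}
Part (i) combines Propositions \ref{inv}, \ref{unitary} and \ref{dict}.

Let $x\in\MC(R)$, and lift it to any $\tilde x\in\X^2\otimes\mm'$. Then $o=Q(\tilde x)$ lies in $\X^3\otimes\jj$. Since $\jj\mm'=0$, adding to $\tilde x$ a term with coefficients in $\jj$ changes $Q$ only through its linear part. So
\[
Q(\tilde x+\tau o)=Q(\tilde x)+\tau\,\delta o,
\]
and (\ref{QQ}) gives $\delta o=0$. For the same reason $Q(\tilde x+y)=o+\delta y$ for $y\in\X^2\otimes\jj$. Thus $[o]$ is independent of the lift, and it vanishes exactly when some lift lies in $\MC(R')$. The map $G(R')\to G(R)$ is onto, and by (\ref{equiv}) a gauge transformation of $\tilde x$ does not change $o$. So both $[o]$ and the existence of an extension depend only on the gauge class of $x$. This proves (ii).

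If extensions of $x$ exist, they form a torsor under the 2-cocycles of $\X\otimes\jj$. For $c\in\X^1\otimes\jj$, the element $1+c$ acts on them by subtracting $\delta c$. This proves (iii). The restricted case is identical.
\end{proof}

\subsection{}
For the extension $K[h]/(h^2)\to K$, the restricted unitary case is the main theorem of \cite{E1}. For a deformation $g=1+x^{(1)}h+\dots+x^{(n)}h^n$ of order $n$, the obstruction cocycle is the coefficient of $h^{n+1}$ in the difference of the two sides of (\ref{hept}). If $H^3=0$, every first order deformation extends to a formal one. If $H^2=0$, every deformation over a base algebra is equivalent to the null deformation.

\section{Deformations of the unit}

\subsection{}
A unit for a semigroupal bicategory consists of an object $I$, pseudonatural equivalences $l:I\otimes-\Rightarrow id$ and $r:-\otimes I\Rightarrow id$, and three invertible modifications, subject to two axioms \cite{GPS}. A \emph{monoidal deformation} keeps $I$, $l_X$ and $r_X$ fixed, and deforms $\wh l$, $\wh r$ and the three modifications together with the other structural 2-isomorphisms. Equivalences are now liftings of the identity monoidal pseudofunctor.

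Let $\Cg$ be a linear Gray monoid. Let $\Y\subset\X$ be the subcomplex of cochains that also vanish on every array with a column consisting of $id_I$. For $m=0$ this means that one of the objects is $I$. The next two lemmas hold in the restricted case too, with $\Y\cap\X_{res}$ in place of $\Y$.

\begin{lem}\label{norm}
Every element of $\MC(R)$ is gauge equivalent to one in $\Y^2\otimes\mm$.
\end{lem}

\begin{proof}
For fixed $m$, the special cochains form a cosimplicial module in the variable $n$. Its codegeneracies insert a column of $id_I$, and its term of degree $0$ is $\End(id_I)$ if $m=0$ and zero otherwise. The quotient by the normalized subcomplex is exact and vanishes in degree $0$. For $m>0$ it also vanishes in degree $1$. So the columns of $\X/\Y$, and of its restricted version, are exact at all places with $m+n=4$. Hence $H^2(\X/\Y)=0$.

If $y\in\Y^2\otimes\mm$, then $Q(y)\in\Y^3\otimes\mm$. Indeed, take an array with a column of $id_I$ between the lines $k$ and $k+1$. On it the factors $g_{\wh k}$ and $g_{\wh{k+1}}$ agree, they lie on opposite sides of (\ref{hept}), and all other factors are $1$.

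Now use induction on the rank of $\mm$, with $\jj=Ke_r$. After a gauge transformation, we may write the given element as $y+w$, with $y\in\Y^2\otimes\mm$ and $w\in\X^2\otimes\jj$. Then $\delta w=-Q(y)$ lies in $\Y^3\otimes\jj$. So $w-\delta c\in\Y^2\otimes\jj$ for some $c\in\X^1\otimes\jj$, and we apply $1+c$.
\end{proof}

The following is an instance of the principle that units are essentially unique; compare \cite{JK}.

\begin{lem}\label{uniq}
On a deformation given by an element of $\Y^2\otimes\mm$, identity 2-morphisms define a unit. Every deformation of the unit of $\Cg$ on it is monoidally equivalent to this one.
\end{lem}

\begin{proof}
In such a deformation $I\otimes-$ and $-\otimes I$ are identity pseudofunctors, and $\wh a$ and $\pi$ are trivial whenever an argument is $id_I$ or $I$. This gives the first assertion.

Consider any deformed unit, with middle modification $\mu_{X,Y}:r_X\otimes id_Y\Rightarrow id_X\otimes l_Y$. The components of all three modifications are automorphisms of identity 1-morphisms. Let $\nu,\nu'$ be the other two modifications, suitably oriented. The two unit axioms reduce to
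\[
\mu_{X,Y\otimes Z}=(\mu_{X,Y}\otimes1)\cdot(1\otimes\nu_{Y,Z}),\qquad
\mu_{X\otimes Y,Z}=(1\otimes\mu_{Y,Z})\cdot(\nu'_{X,Y}\otimes1).
\]
Put $b_X=\mu_{X,I}$ and $e_Z=\nu_{I,Z}$. Taking $Y=I$ in the first axiom gives $\mu_{X,Z}=b_X\otimes e_Z$.

For $f:X\to X'$ and $g:Y\to Y'$, the modification condition on $\mu$ is
\[
(1_f\otimes\wh l(g))\cdot(1_{f\otimes g}\circ\mu_{X,Y})=(\mu_{X',Y'}\circ1_{f\otimes g})\cdot(\wh r(f)\otimes1_g).
\]
For $g=id_I$, it says that $b$ is a modification from $r$ to the identity transformation. For $f=id_I$, after cancelling $b_I\otimes1_g$, it says that $e$ is a modification from the identity transformation to $l$. Both are congruent to $1$ modulo $\mm$. Transporting along $b$ and $e$ turns $r$, $l$ and $\mu$ into identities. The two axioms, with $X=I$ and $Z=I$ respectively, then force $\nu=\nu'=1$.
\end{proof}

\begin{thm}\label{unit}
Let $\Bg$ be a linear monoidal bicategory and $R$ a base algebra. Forgetting the unit is a bijection from the equivalence classes of monoidal deformations of $\Bg$ over $R$ to $\Def_\Bg(R)$, and likewise in the restricted case. Hence Theorem \ref{main} holds for monoidal deformations, with the same complexes.
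\end{thm}

\begin{proof}
By Proposition \ref{inv} we may assume that $\Bg$ is a Gray monoid. Surjectivity follows from Lemma \ref{norm} and the first part of Lemma \ref{uniq}. Suppose that two monoidal deformations are equivalent as semigroupal ones. Transport both units to a common deformation as in Lemma \ref{norm}. They are monoidally equivalent there, by Lemma \ref{uniq}.
\end{proof}

\section{Gray semigroups with prescribed deformation space}

\subsection{}
We now show that these deformation spaces satisfy ``Murphy's law'' in the sense of Vakil \cite{Va}, even without adding smooth factors. Call a linear Gray semigroup \emph{finite} if it has finitely many objects and 1-morphisms, and its modules of 2-morphisms are free of finite rank.

\begin{thm}\label{murphy}
Let $r,s\ge1$, and let $p_1,\dots,p_s\in K[t_1,\dots,t_r]$ have no constant term. There is a finite linear Gray semigroup $\Cg$ such that, naturally in $R$,
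\[
\Def^{res}_\Cg(R)\cong\{t\in\mm^{\oplus r}\mid p_1(t)=\dots=p_s(t)=0\}.
\]
\end{thm}

\begin{proof}
The elementary $3\times3$ matrices satisfy $e_{ab}(p)e_{ab}(q)=e_{ab}(p+q)$ and $[e_{ab}(p),e_{bc}(q)]=e_{ac}(pq)$ for distinct $a,b,c$. So each $e_{13}(p_j)$ is a product of matrices $e_{ab}(\gamma t_i)$ with $\gamma\in K$. Put $\mathcal M=M_3(K)^s$. We obtain indices $i_1,\dots,i_\ell$, with $\ell\ge2$, and elements $M_k\in\mathcal M$ of square zero, such that
\begin{equation}\label{word}
(1+t_{i_1}M_1)\cdots(1+t_{i_\ell}M_\ell)=(e_{13}(p_1),\dots,e_{13}(p_s)).
\end{equation}

Let $\mathcal I$ be the category with objects $0,1,2,3$ and non-identity arrows
\begin{gather*}
f:0\to1,\qquad g_i,g'_i:1\to2,\qquad h_k:2\to3,\\
b_i:0\to2,\qquad c_k,o:1\to3,\qquad w,o':0\to3,
\end{gather*}
where $1\le i\le r$ and $k\in\Z/\ell$. Composition is given by
\[
g_if=g'_if=b_i,\qquad h_kg_{i_k}=c_{k-1},\qquad h_kg'_{i_k}=c_k,\qquad c_kf=h_kb_{i_k}=w,
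\]
all other composites of two non-identity arrows being $o$ or $o'$. It is associative.

We make $\mathcal I$ into two linear 2-categories $\mathfrak A$ and $\mathfrak D$, with only zero 2-morphisms between distinct arrows. In $\mathfrak A$ every arrow has endomorphism algebra $K$. In $\mathfrak D$ we put
\[
\End(b_i)=K[\epsilon]/(\epsilon^2),\qquad\End(w)=\mathcal M,\qquad\End(o)=\End(o')=0,
\]
and $K$ for the other arrows. Horizontal composition is determined by $1_{h_k}\circ\epsilon=M_k$ on $\End(b_{i_k})$. There is a unique linear 2-functor $\mathfrak A\to\mathfrak D$ that is the identity on $\mathcal I$.

Let $\mathbf1$ and $\mathbf0$ have one object and one 1-morphism, with endomorphism algebras $K$ and $0$. On $\Cg=\mathfrak A\sqcup\mathbf1\sqcup\mathfrak D\sqcup\mathbf0$, define $\otimes$ on $\mathfrak A\times\mathbf1$ by the above 2-functor, extended bilinearly, and send all other pairs to $\mathbf0$. This is a 2-functor, and all triple products lie in $\mathbf0$. So $\Cg$ is a finite Gray semigroup.

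By Proposition \ref{dict}, a restricted unitary deformation is a family $\chi(u,v)\in1+\End_{\mathfrak D}(uv)\otimes\mm$, indexed by the composable pairs of non-identity arrows, such that
\begin{equation}\label{coc}
\chi(h_k,b_{i_k})\cdot(1_{h_k}\circ\chi(g,f))=\chi(h_kg,f)\cdot(\chi(h_k,g)\circ1_f)
\end{equation}
for all $k$ and $g\in\{g_{i_k},g'_{i_k}\}$. A gauge transformation replaces $\chi(u,v)$ by $\theta(uv)\cdot\chi(u,v)\cdot(\theta(u)\circ\theta(v))^{-1}$. Write
\[
\chi(g_i,f)^{-1}\chi(g'_i,f)=y_i(1+t_i\epsilon),\qquad y_i\in1+\mm,\quad t_i\in\mm .
\]
The $t_i$ are gauge invariant.

Using $\theta(g'_i)$ and $\theta(b_i)$, we arrange that $\chi(g_i,f)=1$ and $\chi(g'_i,f)=1+t_i\epsilon$. The scalars $\chi(h_k,g_{i_k})$ and $\chi(h_k,g'_{i_k})$ label the edges of a cycle with vertices $c_0,h_1,c_1,\dots,h_\ell$. Using $\theta$ at these vertices, we make all of them $1$ except $\zeta=\chi(h_\ell,g'_{i_\ell})$. Using $\theta(w)$, we arrange that $\chi(c_0,f)=1$. Then (\ref{coc}) determines the remaining values:
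\[
\chi(h_k,b_{i_k})=\chi(c_{k-1},f)=(1+t_{i_1}M_1)\cdots(1+t_{i_{k-1}}M_{k-1})\qquad(1\le k\le\ell).
\]
The one equation left says that the product (\ref{word}) equals the scalar $\zeta$. This means that $\zeta=1$ and all $p_j(t)=0$. So $t$ is a complete invariant, and it takes exactly the stated values.
\end{proof}

\subsection{}
For $p=t^{n+1}$, the first order deformation $t=h$ extends to order $n$ but not to order $n+1$. Thus the first nonzero obstruction can appear at any order. Over a field of characteristic zero and for $n\ge2$, the $L_\infty$-algebra of this example is not formal, since a formal one has a deformation space defined by quadratic equations.

\section{Concluding remarks}

We mention three limits of these results.
\begin{description}
\item[1] As in \cite{E1}, only structural 2-isomorphisms are deformed. Deforming the hom-categories, or the action of $\circ$ and $\otimes$ on 2-morphisms, would require a third direction of Hochschild type, as in \cite{PS,PT} one dimension lower.
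\item[2] The cycles $z_N$ for $N\ge8$ involve choices, made once for all $K$ and $\Cg$. The differential, the Maurer--Cartan equation, the gauge action and the obstruction classes do not depend on them. We have no closed formula for $z_N$.
\item[3] Braidings and syllepses are not considered here.
\end{description}

\begin{thebibliography}{99}
\bibitem{BD} M. Batanin and A. Davydov, \emph{Cosimplicial monoids and deformation theory of tensor categories}, arXiv:2003.13039.
\bibitem{CY} L. Crane and D. Yetter, \emph{Deformations of (bi)tensor categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{39} (1998).
\bibitem{Da} A. Davydov, \emph{Twisting of monoidal structures}, arXiv:q-alg/9703001.
\bibitem{DRS} J. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.
\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, \emph{Simplex and polygon equations}, SIGMA \textbf{11} (2015), 042.
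\bibitem{E1} J. Elgueta, \emph{Cohomology and deformation theory of monoidal 2-categories I}, arXiv:math/0204099.
\bibitem{E2} J. Elgueta, \emph{2-cosemisimplicial objects in a 2-category, permutohedra and deformations of pseudofunctors}, arXiv:math/0309066.
\bibitem{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{Ge} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964), 59--103.
\bibitem{GPS} R. Gordon, A. J. Power and R. Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. \textbf{117} (1995), no. 558.
\bibitem{Gu1} N. Gurski, \emph{Biequivalences in tricategories}, Theory Appl. Categ. \textbf{26} (2012), 349--384.
\bibitem{Gu2} N. Gurski, \emph{Coherence in three-dimensional category theory}, Cambridge University Press, 2013.
\bibitem{JK} A. Joyal and J. Kock, \emph{Coherence for weak units}, Doc. Math. \textbf{18} (2013).
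\bibitem{KKS} M. Kapranov, M. Kontsevich and Y. Soibelman, \emph{Algebra of the infrared and secondary polytopes}, arXiv:1408.2673.
\bibitem{KV} M. Kapranov and V. Voevodsky, \emph{Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{32} (1991).
\bibitem{PS} P. Panero and B. Shoikhet, \emph{The category $\Theta_2$, derived modifications, and deformation theory of monoidal categories}, arXiv:2210.01664.
\bibitem{PT} S. Pimenov and A. Toledo, \emph{Tensor-Hochschild complex}, arXiv:2505.14545.
\bibitem{Ra} J. Rambau, \emph{Triangulations of cyclic polytopes and higher Bruhat orders}, Mathematika \textbf{44} (1997).
\bibitem{RS} J. Rambau and F. Santos, \emph{The generalized Baues problem for cyclic polytopes I}, European J. Combin. \textbf{21} (2000), 65--83.
\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, arXiv:math/0411469.
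\bibitem{Ye} D. Yetter, \emph{Functorial knot theory}, World Scientific, 2001.
\end{thebibliography}

\end{document}
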